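# A short, self-contained proof that approximate maximum matching has low sensitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoshida and Zhang gave a $(1-\varepsilon)$-approximation algorithm for maximum matching with sensitivity $\Delta^{O(1/\varepsilon)}$ on graphs of maximum degree $\Delta$. Their proof uses the Heilmann–Lieb theorem, a recursion on Wasserstein distances, and two mixing-time theorems. We replace the first by a one-line count, and the second by an involution and a bound on the expected size of one component. The same involution and bound also prove rapid mixing, so no theorem about matching polynomials or Markov chains is needed. The resulting running time is at most both of theirs. An independent appendix shows that sensitivity $O(\Delta/\varepsilon^3)$ is possible in polynomial time.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n$ vertices, $m$ edges and maximum matching size $\nu$. For two distributions on matchings, let $W$ be the minimum of $\mathbb E|M\triangle M'|$ over all couplings $(M,M')$. The *sensitivity* of a randomized algorithm $A$ on $G$ is $\max_{e\in E}W(A(G),A(G-e))$; see [1, 2].

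**Theorem 1.** *Let $0<\varepsilon<1$ and $\Delta\ge2$. There is a randomized algorithm that, on every graph of maximum degree at most $\Delta$,*

- *outputs a matching of expected size at least $(1-\varepsilon)\nu$,*
- *has sensitivity $\Delta^{O(1/\varepsilon)}$, and*
- *always runs in time $\Delta^{O(1/\varepsilon)}\,m\log n+O(n)$.*

As in [1], the same degree bound $\Delta$ is used for $G$ and $G-e$, and arithmetic operations and random choices take unit time. For $\Delta\le1$, one simply outputs $E$.

### Previous results

The main theorem of Yoshida and Zhang [1, Theorem 1.1] is this statement with running time
$$\min\Big\{\exp(\Delta^{O(1/\varepsilon)})\,m\log n+O(n),\ \ \varepsilon^{-1}\Delta^{O(1/\varepsilon)}n^2m\log n\Big\}.$$
Theorem 1 implies it. Their algorithm, like ours, samples a matching $M$ with probability proportional to $\lambda^{|M|}$, where $\lambda=\Delta^{\Theta(1/\varepsilon)}$. Their first time bound comes from spectral independence [5, 6], and their second from Jerrum and Sinclair [4].

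Chen, Feng, Ju, Miao, Yin and Zhang [7] proved a mixing bound of $\mathrm{poly}(\lambda\Delta)\,m\log n$. Substituting it into [1] also gives the running time in Theorem 1, so we do not claim that bound as new. For fixed $\lambda$, Miao and Yin [8] obtain near-linear mixing with no degree restriction. For constant $\varepsilon$, polylogarithmic sensitivity in general graphs is reported in [9], but a bound that grows with $n$ does not give Theorem 1.

### What is new

Our main contribution is the proof.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Approximation | Real-rootedness and root bounds for the matching polynomial [3], then Vieta's formula | A count and Jensen's inequality (Lemma 2) |
| Sensitivity | Kantorovich duality, pinning identities, a recursion over pendant edges, and edge splitting | One exploration and one involution (Lemmas 3 and 4) |
| Running time | Two imported mixing theorems | Derived from the same Lemmas 3 and 4 |

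Section 2, together with the samplers quoted in [1], already proves the theorem of [1]. Section 3 removes those citations too. It uses only the chain rule and convexity of entropy, and Pinsker's inequality.

The appendix is not needed for Theorem 1. It shows that the exponential dependence on $1/\varepsilon$ in the sensitivity can be avoided. To our knowledge this is new.

### Sources of the ideas

Using the Gibbs distribution is the idea of [1]. Lemma 2 is the standard comparison of energy and entropy; a version with additive error appears in [10, Appendix D]. Comparing two independent matchings along a component of their union is classical [3, 11], and Lemma 4 is a form of the "local flipping coupling" of [7].

Section 3 follows the strategy of [7], with the encoding idea of [4] and an induction in the style of [12]. We shorten it by deleting one vertex at a time. Then alternating cycles never arise, one type of move suffices, and only the first moment in Lemma 3 is needed.

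## 2. Proof of the theorem

All subgraphs have vertex set $V$. We write $H-v$ for $H$ with the edges at $v$ deleted, and similarly $H-R$ for $R\subseteq V$. A vertex is *free* in a matching if the matching does not cover it. Put
$$\lambda=(\Delta+1)^{\lceil4/\varepsilon\rceil},\qquad K=1+\lambda\Delta=\Delta^{O(1/\varepsilon)}.$$
For $H\subseteq G$, let $\Omega_H$ be the set of matchings of $H$, and define
$$Z_H=\sum_{M\in\Omega_H}\lambda^{|M|},\qquad \mu_H(M)=\lambda^{|M|}/Z_H,\qquad \mu=\mu_G.$$
Splitting according to the partner of $v$ gives
$$Z_H=Z_{H-v}+\lambda\sum_{u:\,uv\in H}Z_{H-v-u}\le K\,Z_{H-v}.\tag{1}$$
So under every $\mu_H$, every vertex is free with probability at least $1/K$.

**Lemma 2 (size).** *If $M\sim\mu$, then $\mathbb E|M|\ge(1-\varepsilon/2)\nu$.*

*Proof.* The $2\nu$ vertices of a maximum matching touch every edge. A matching is determined by what it does at these vertices, so $|\Omega_G|\le(\Delta+1)^{2\nu}\le\lambda^{\varepsilon\nu/2}$. By Jensen's inequality and $Z_G\ge\lambda^\nu$,
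$$\lambda^{\nu-\mathbb E|M|}\le\mathbb E\,\lambda^{\nu-|M|}=|\Omega_G|\,\lambda^\nu/Z_G\le\lambda^{\varepsilon\nu/2}.\qquad\square$$

For matchings $T$ and $U$, let $C_v(T,U)$ be the component of $v$ in $(V,T\cup U)$. It is a path (possibly a single vertex) or a cycle. Let $|C_v(T,U)|$ be its number of vertices.

**Lemma 3 (components are small).** *Fix a matching $T$ and a vertex $v$. If $U\sim\mu$, then $\mathbb E|C_v(T,U)|\le4K$.*

*Proof.* Explore the component, starting with $R=\varnothing$. In each step, take the first vertex $u\notin R$ that is connected to $v$ by edges of $T$ and revealed edges of $U$; initially $u=v$. Reveal the edge of $U$ at $u$, if there is one. Add $u$ and its partner, if any, to $R$. When no step is possible, $R$ is the vertex set of the component.

Given the past, the unrevealed part of $U$ has law $\mu_{G-R}$. By (1), each step therefore finds $u$ free in $U$ with probability at least $1/K$. This can happen at most twice, because such a vertex is an end of the component. Hence the expected number of steps is at most $2K$. Each step adds at most two vertices to $R$. $\square$

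Given matchings $X,Y$ and a vertex $v$, let $Y^*$ be the matching that agrees with $X$ on $C_v(X,Y)$ and with $Y$ elsewhere.

**Lemma 4 (switching).** *Let $H'$ be obtained from $H\subseteq G$ by deleting some edges at $v$. If $X\sim\mu_H$ and $Y\sim\mu_{H'}$ are independent, then $Y^*\sim\mu_H$.*

*Proof.* Exchange $X$ and $Y$ outside $C_v(X,Y)$. No edge at $v$ is moved, so this maps $\Omega_H\times\Omega_{H'}$ to itself. The map preserves $X\cup Y$, so it is an involution. It also preserves $|X|+|Y|$, and hence the measure $\mu_H\times\mu_{H'}$. The first coordinate of the image is $Y^*$. $\square$

To compare $G$ with $G-e$, take $H=G$ and $H'=G-e$, and let $v$ be an endpoint of $e$. Then $(Y^*,Y)$ is a coupling of $\mu_G$ and $\mu_{G-e}$, and the two matchings differ only on $C_v(X,Y)$. Conditioning on $Y$ and applying Lemma 3 gives
$$W(\mu_G,\mu_{G-e})\le4K.\tag{2}$$

It remains to sample from $\mu$. Section 3 proves the following.

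**Proposition 5 (sampling).** *For $0<\eta<1$, one can sample within total variation distance $\eta$ of $\mu$ in time $O\big(n+K^6\Delta\,m\log(nK/\eta)\big)$.*

*Proof of Theorem 1.* Run this sampler with $\eta=\varepsilon/(2n)$. The running time is $\Delta^{O(1/\varepsilon)}m\log n+O(n)$. By Lemma 2, the expected size of the output is at least $(1-\varepsilon/2)\nu-\eta\nu\ge(1-\varepsilon)\nu$.

Two matchings differ in at most $n$ edges. So on each of $G$ and $G-e$, the output law is within $W$-distance $\eta n$ of the Gibbs distribution. By (2) and the triangle inequality, the sensitivity is at most $4K+2\eta n\le4K+1$. $\square$

## 3. The same two lemmas give the sampler

**The sampler.** If $m=0$, output $\varnothing$. Otherwise start from $M=\varnothing$ and repeat the following step.

1. Choose a uniformly random non-isolated vertex $t$.
2. Remove the edge of $M$ at $t$, if any, and call the result $M_{-t}$.
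3. Choose the new matching among $M_{-t}$, with weight $1$, and the matchings $M_{-t}+st$, with weight $\lambda$ each. Here $s$ ranges over the neighbours of $t$ that are free in $M_{-t}$.

This update resamples $M$ from $\mu$ conditioned on $M_{-t}$. It takes time $O(\Delta)$, and each option has probability at least $1/K$.

A *move* is a triple $(T,s,t)$ with $T\in\Omega_G$, $st\in E$, and $s$ free in $T$. Its result is $T^{s,t}=T_{-t}+st$. For $f:\Omega_G\to[0,\infty)$, put
$$\mathcal E_G(f)=\sum_{\text{moves }(T,s,t)}\mu(T)\,\big(f(T^{s,t})-f(T)\big)^2.$$
We will bound entropy by $\mathcal E_G$, and deduce that each step reduces the entropy by a fixed fraction.

### 3.1 A switch is a short sequence of moves

For independent $X,Y\sim\mu$, and with $Y^*$ defined from the vertex $v$, let
$$S_v=\mathbb E\Big[\mathbf 1\{v\text{ is free in }Y\}\,\big(f(Y^*)-f(Y)\big)^2\Big].$$

**Lemma 6.** $\sum_vS_v\le4\lambda K\,\mathcal E_G(f)$.

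*Proof.* If $v$ is free in $Y$, then $C_v(X,Y)$ is a path starting at $v$ whose edges alternate between $X\setminus Y$ and $Y\setminus X$. List its $X$-edges as $s_1t_1,\dots,s_rt_r$, in order and directed away from $v$. Put $T_0=Y$ and $T_i=T_{i-1}^{s_i,t_i}$. These are moves, because $s_1=v$ is free and the $i$th move frees $s_{i+1}$. Since $T_r=Y^*$, Cauchy–Schwarz gives
$$\sum_vS_v\le\sum_{v,X,Y,i}\mu(X)\mu(Y)\,r\,\big(f(T_i)-f(T_{i-1})\big)^2.\tag{3}$$

Fix a move $(T,s,t)$, and consider a term of (3) with $(T_{i-1},s_i,t_i)=(T,s,t)$. Let $Q$ be the part of the path from $v$ to $s$, so that $T=Y\triangle Q$. Encode the term by
$$U=(X-st)\triangle Q.$$
This is a matching, because $Q$ is an even alternating path ending at $s$, and $s$ is free in $X-st$. We have $T\cup U=(X\cup Y)-st$. So removing $st$ splits the path into $Q=C_s(T,U)$ and $C_t(T,U)$. Three facts follow.

- The matching $U$ determines the term. It determines $Q$, hence $v$ and $i$, and then $Y=T\triangle Q$ and $X=(U\triangle Q)+st$.
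- We have $2r\le|C_s(T,U)|+|C_t(T,U)|$.
- We have $\mu(X)\mu(Y)=\lambda\,\mu(T)\mu(U)$, since $|T|=|Y|$ and $|U|=|X|-1$.

By Lemma 3, the total coefficient of this move in (3) is at most
$$\lambda\,\mu(T)\sum_U\mu(U)\,\frac{|C_s(T,U)|+|C_t(T,U)|}{2}\le4\lambda K\,\mu(T).\qquad\square$$

### 3.2 Bounding the entropy

For $h\ge0$, let $\operatorname{Ent}(h)=\mathbb E[h\ln h]-\mathbb Eh\,\ln\mathbb Eh$. This functional is convex in $h$. For any random variable $\xi$, it satisfies the chain rule
$$\operatorname{Ent}(h)=\mathbb E\operatorname{Ent}(h\mid\xi)+\operatorname{Ent}(\mathbb E[h\mid\xi]).$$

We need two elementary inequalities for $g\ge0$:
$$\operatorname{Ent}(g^2)\ge\operatorname{Var}(g),\tag{4}$$
$$\operatorname{Ent}(g^2)\le(g_1-g_0)^2\quad\text{if $g$ takes only the values $g_0,g_1$.}\tag{5}$$
To check them, scale so that $\mathbb Eg^2=1$. From $\ln z\ge1-1/z$ we get
$$\operatorname{Ent}(g^2)=2\,\mathbb E[g^2\ln g]\ge2(1-\mathbb Eg)\ge1-(\mathbb Eg)^2,$$
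which is (4). For (5), let $g_1,g_0$ have probabilities $p,q$. From $\ln z\le z-1$ we get
$$\operatorname{Ent}(g^2)\le\mathbb Eg^4-1=pq(g_1+g_0)^2(g_1-g_0)^2,$$
and $pq(g_1+g_0)^2=1-(pg_1-qg_0)^2\le1$.

**Lemma 7.** *For every graph $G$ of maximum degree at most $\Delta$ and every $f\ge0$,*
$$\operatorname{Ent}_\mu(f^2)\le12K^5\,\mathcal E_G(f).$$

*Proof.* We use induction on $m$; the case $m=0$ is trivial. Write $\mathcal E=\mathcal E_G(f)=\sum_e\mathcal E_e$, where $\mathcal E_e$ collects the moves with $st=e$. Write $\|f\|_H=(\mathbb E_{\mu_H}f^2)^{1/2}$.

Fix an edge $e=ab$, and put $f_e(M)=f(M+e)$ for $M\in\Omega_{G-a-b}$. Given $e\notin M$, the law of $M\sim\mu$ is $\mu_{G-e}$. Given $e\in M$, the law of $M-e$ is $\mu_{G-a-b}$. Let $p=\mu(e\in M)$ and
$$d_e=\|f\|_{G-e}-\|f_e\|_{G-a-b}.$$
The chain rule, the induction hypothesis and (5) give
$$\operatorname{Ent}_\mu(f^2)\le12K^5\big[(1-p)\,\mathcal E_{G-e}(f)+p\,\mathcal E_{G-a-b}(f_e)\big]+d_e^2\le12K^5(\mathcal E-\mathcal E_e)+d_e^2.$$
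The second inequality holds because the terms in the bracket are distinct terms of $\mathcal E$, none with $st=e$. So it suffices to find one edge with $d_e^2\le12K^5\mathcal E_e$.

Split $d_e$ into three differences:
$$d_e=\big(\|f\|_{G-e}-\|f\|_{G-a}\big)+\big(\|f\|_{G-a}-\|f\|_{G-a-b}\big)+\big(\|f\|_{G-a-b}-\|f_e\|_{G-a-b}\big).$$
The first two have the form $\|f\|_H-\|f\|_{H-v}$, with $(H,v)=(G-e,a)$ and $(H,v)=(G-a,b)$. In both cases (1) gives $\mu_H\le K\mu$ and $\mu_{H-v}\le K^2\mu$ pointwise. By Lemma 4 and the triangle inequality in $L^2$,
$$\big(\|f\|_H-\|f\|_{H-v}\big)^2\le\mathbb E_{X\sim\mu_H,\;Y\sim\mu_{H-v}}\big(f(Y^*)-f(Y)\big)^2\le K^3S_v.$$
The square of the third difference is at most $\|f-f_e\|_{G-a-b}^2\le K^2\mathcal E_e$, because adding $e$ is a move.

Now sum over the edges, and use Lemma 6 and $\lambda\Delta=K-1$:
$$\sum_ed_e^2\le3\Big(K^3\Delta\sum_vS_v+K^2\mathcal E\Big)\le3\big(4K^4(K-1)+K^2\big)\mathcal E\le12K^5\sum_e\mathcal E_e.$$
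So the required edge exists. $\square$

### 3.3 Proof of Proposition 5

Let $N\le2m$ be the number of non-isolated vertices. Suppose the current law of the sampler has density $h=f^2$ with respect to $\mu$. An update at $t$ turns this density into $h_t=\mathbb E_\mu[h\mid M_{-t}]$.

Let $M\sim\mu$, and let $M'$ be its update at $t$. Given $M_{-t}$, these two matchings are independent and identically distributed. By the chain rule and (4),
$$\operatorname{Ent}(h)-\operatorname{Ent}(h_t)\ge\mathbb E\operatorname{Var}(f\mid M_{-t})=\tfrac12\,\mathbb E\big(f(M')-f(M)\big)^2.$$
From state $T$, the update at $t$ performs each move $(T,s,t)$ with probability at least $1/K$. So the right-hand sides, summed over $t$, are at least $\mathcal E_G(f)/(2K)$. By convexity and Lemma 7, the density after one step satisfies
$$\operatorname{Ent}\Big(\frac1N\sum_th_t\Big)\le\operatorname{Ent}(h)-\frac{\mathcal E_G(f)}{2KN}\le\Big(1-\frac1{24K^6N}\Big)\operatorname{Ent}(h).$$

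The initial entropy is $\ln Z_G$, which is at most $n\ln K$ by (1). After $\lceil24K^6N\ln(nK/\eta^2)\rceil$ steps it is at most $\eta^2$. By Pinsker's inequality, the total variation distance from $\mu$ is then at most $\eta$. Each step costs $O(\Delta)$, and initialization costs $O(n+m)$. $\square$

This completes the proof of Theorem 1.

## Appendix. Polynomial sensitivity without sampling

If polynomial rather than near-linear time is enough, a different short argument gives much smaller sensitivity. Here we allow unit-cost arithmetic on random real numbers.

**Theorem 8.** *For $0<\varepsilon<1$, there is a randomized algorithm with expected output size at least $(1-\varepsilon)\nu$ and sensitivity $O(\Delta/\varepsilon^3)$. It consists of one maximum-weight matching computation, which takes time $O(n(m+n\log n))$ [13].*

This meets the second time bound of [1]. We do not claim that it meets the first.

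The proof uses thresholds as in the isolation lemma [14], and the vertex-deletion differences of the cavity method [15]. The fact that a local change alters the covered set at no more than two vertices is also used, with random vertex weights, in [16].

*Proof.* Let $\delta=\varepsilon/6$, and make the following choices independently.

- Discard each edge with probability $\delta$.
- For each edge $e$, draw $w_e$ uniformly from $[1,1+\delta]$.
- For each vertex $v$, set $x_v=0$ with probability $1-\delta$, and otherwise draw $x_v$ uniformly from $[0,4]$.

Give each kept edge $ab$ the weight $w_{ab}-x_a-x_b$. Let $F(H)$ be the maximum weight of a matching of kept edges of $H$. Almost surely, distinct matchings have distinct weights. Output the matching $M$ that attains $F(G)$.

**Size.** The kept edges of a fixed maximum matching have expected total weight at least $(1-\delta)(1-4\delta)\nu$. Since $F(G)\le(1+\delta)|M|$, we get $\mathbb E|M|\ge(1-6\delta)\nu$.

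**Few vertices change.** Let $M'$ be the output on $G-e_0$ with the same random choices. Every component of $M\triangle M'$ contains $e_0$, since otherwise switching it would improve $M$ or $M'$. So at most two vertices are covered by exactly one of the two matchings. If $p_a$ is the probability that $a$ is such a vertex, then $\sum_ap_a\le2$.

Put $D(H)=F(H)-F(H-e_0)$, and condition on everything except $x_a$. The best matching covering $a$, if there is one, has weight $c-x_a$ for some $c\le F(G-a)+2$. So there is a threshold $\tau\in[0,2]$ such that
$$F(G)-F(G-a)=\max(\tau-x_a,0),$$
and $M$ covers $a$ exactly when $x_a<\tau$. Let $\tau'$ be the corresponding threshold for $G-e_0$. Then $|D(G)-D(G-a)|\le|\tau-\tau'|$, and $x_a$ falls between the two thresholds with probability at least $\delta|\tau-\tau'|/4$. Hence
$$\mathbb E|D(G)-D(G-a)|\le4p_a/\delta.\tag{6}$$

**Few edges change.** A kept edge $e=ab\ne e_0$ lies in $M$ exactly when
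$$w_e>x_a+x_b+F(G-e)-F(G-a-b).$$
This threshold and its analogue for $M'$ do not depend on $w_e$, and they differ by $D(G-e)-D(G-a-b)$. Since $w_e$ has density at most $1/\delta$,
$$\delta\Pr[e\in M\triangle M']\le\mathbb E|D(G-e)-D(G-a)|+\mathbb E|D(G-a)-D(G-a-b)|.$$

By independence, the first term is the expectation of $|D(G)-D(G-a)|$ given that $e$ is discarded. The second is the expectation of $|D(G)-D(G-b)|$ given $x_a>2$, since then all edges at $a$ have negative weight. These events have probabilities $\delta$ and $\delta/2$. So (6) bounds the two terms by $4p_a/\delta^2$ and $8p_b/\delta^2$. Summing over the edges,
$$\mathbb E|M\triangle M'|\le1+\frac8{\delta^3}\sum_{ab\in E}(p_a+p_b)\le1+\frac{16\Delta}{\delta^3}.\qquad\square$$
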